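\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\capac}{\mathrm{cap}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\id}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pvis}{P_{\mathrm{vis}}}
\newcommand{\remark}{\medskip\noindent\textbf{Remark. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Exact asymptotics of visibility in the vacant set of the Brownian interlacements}
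\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Brownian interlacements in $\R^d$, $d\ge3$, we compare the probability of seeing to distance $r$ in some direction with the probability of doing so in a prescribed direction. Elias and Tykesson gave polynomial bounds on the ratio, and Mu and Sapozhnikov determined its order of magnitude. We find its exact asymptotics in every dimension, with an explicit constant and a rate of convergence. For $d\ge4$ we also obtain an asymptotic equivalent of the visibility probability itself. In dimension four, the exponent of its polynomial factor depends on the intensity. Finally, we show that the rescaled set of visible points at distance $r$, conditioned to be non-empty, converges to the typical cell of a Poisson hyperplane tessellation.
\end{abstract}

\section{Introduction}

This paper is about how far one can see through the vacant set of the Brownian interlacements in $\R^d$, $d\ge 3$. We start with an informal account of the model and the results. Precise statements follow in Section~\ref{s.prel}.

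The Brownian interlacements, constructed by Sznitman \cite{Sz}, form a Poisson cloud of doubly infinite Brownian trajectories, with a density set by a parameter $\alpha>0$. The vacant set $\V$ consists of the points at distance more than $\rho>0$ from all the trajectories. A point $x$ is \emph{visible} if the segment $[0,x]$ lies in $\V$. Let $f(r)$ be the probability that a given point at distance $r$ from the origin is visible, and $\pvis(r)$ the probability that at least one such point is. Elias and Tykesson \cite{ET} proved that, for large $r$,
\[
c\,r^{d-1}f(r)\le \pvis(r)\le c'\,r^{2(d-1)}f(r),
\]
where the lower bound requires $d\ge4$. Mu and Sapozhnikov \cite{MS1} closed the polynomial gap by showing that
\begin{equation}\label{e.MS}
c\le \frac{\pvis(r)}{(r\varphi(r))^{d-1}f(r)}\le c',\qquad\text{where}\quad
\varphi(r)=\begin{cases} r,& d\ge4,\\ r/\log^2 r,& d=3.\end{cases}
\end{equation}
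In \cite{MS2} they found the leading term of $\log f(r)$, and proved that the radius of the largest visible ball around a point conditioned to be visible, multiplied by $\varphi(r)$, has an exponential limit law. Their papers \cite{MS3,MS4} treat multi-hop visibility and the longest vacant segment in a large ball. To our knowledge \eqref{e.MS} is the best estimate of $\pvis(r)$ so far. It rests on first and second moment bounds, both of which lose a constant factor.

Our main result, Theorem~\ref{t.main}, says that the ratio in \eqref{e.MS} converges for all $d\ge3$ and $\alpha,\rho>0$, and gives the limit in closed form together with an error bound. For example,
\[
\pvis(r)\sim\frac{\pi^2\alpha^2}{4\rho^2}\,\frac{r^4}{\log^4r}\,f(r)\quad (d=3),\qquad
\pvis(r)\sim\frac{\pi^6\alpha^3}{192}\,r^6f(r)\quad(d=4).
\]
For $d\ge4$ we also determine $f(r)$, and hence $\pvis(r)$, up to a factor $1+o(1)$, see Theorem~\ref{t.explicit}. Dimension four is special: there $\pvis(r)$ is asymptotic to a constant times $r^{6-4\alpha\rho^2}\e^{-2\pi\alpha\rho r}$. Theorem~\ref{t.shape} describes what is seen on the rare event of visibility to distance $r$. It is a single small window, whose limiting shape is the typical cell of an isotropic Poisson hyperplane tessellation of $\R^{d-1}$.

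The proof starts from an identity which expresses $\pvis(r)/f(r)$ through the mean reciprocal area of the visible set, given that one fixed point is visible. This is an instance of the harmonic mean formula, see Aldous \cite{Al}. We then compute the law of the point where a trajectory comes closest to the line of sight, and show that a trajectory which nearly blocks the view typically does so only around that point. Its shadow is then almost a half-space, which leads to a coupling with a hyperplane process. The reciprocal area is unbounded, and we deal with this by conditioning at a slightly smaller thickness. The idea of reducing the thickness comes from the upper bound in \cite{ET}; here it is arranged so that no constant factor is lost.

Some further history is in order. Visibility problems go back to P\'olya \cite{Po}. The Euclidean Boolean model was treated by Calka, Michel and Porret-Blanc \cite{CMPB}, and random sets in the hyperbolic plane by Benjamini, Jonasson, Schramm and Tykesson \cite{BJST}. That the small holes in a dense random covering resemble cells of a Poisson hyperplane tessellation is a classical result of Hall \cite{Ha}. See also Janson \cite{Ja} for sharp covering asymptotics, and Calka, Michel and Paroux \cite{CMP} for a coupling in the plane. Our limit object is the one suggested by these works.

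The paper is structured as follows. Section~\ref{s.prel} contains the definitions and the results. In Section~\ref{s.aux} we prove the potential theoretic estimates and study the limit object. Theorems~\ref{t.main} and~\ref{t.explicit} are proved in Section~\ref{s.proof}, and Theorem~\ref{t.shape} in Section~\ref{s.shape}.

We use the following notation. We put $n=d-1$, write points of $\R^d$ as $(s,y)\in\R\times\R^n$, identify $\R^n$ with $\{0\}\times\R^n$, and let $e_1=(1,0)$. Closed balls in $\R^d$ are written $B(x,t)$, with $B(t)=B(0,t)$, and $B_n(t)$ is the closed ball of radius $t$ around $0$ in $\R^n$. The closed $t$-neighbourhood of $A\subset\R^d$ is $A^t$. The volume of the unit ball in $\R^k$ is $\kappa_k$. For a subset $A$ of $\R^n$ or of a hypersurface, $|A|$ is its $n$-dimensional measure. Surface measure is $\id S$, and $\id\theta$ is the uniform \emph{probability} measure on the unit sphere $S^{n-1}$ of $\R^n$.

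Positive finite constants $c,c'$, and the constants implied by $O(\cdot)$, may depend on $d$, $\alpha$ and $\rho$, and may differ between occurrences. Numbered constants keep their values.

\section{Preliminaries}\label{s.prel}

\subsection{Brownian interlacements}

Let $P_z$ be the law of standard Brownian motion in $\R^d$ started at $z$, and let $H_K$ be the entrance time of a compact set $K$. The Green function is
\[
G(z)=\frac{\Gamma(d/2-1)}{2\pi^{d/2}}\,|z|^{2-d},
\]
and $G\mu=G*\mu$ is the potential of a measure $\mu$. The equilibrium measure $e_K$ has total mass $\capac(K)$, and for the regular sets used below $Ge_K(z)=P_z(H_K<\infty)$. We refer to \cite{PS} for these notions. The normalization is that of \cite{Sz,ET,MS1}.

Let $W^*$ be the space of continuous paths $w:\R\to\R^d$ which tend to infinity in both time directions, modulo time shift. We use the same letter for a path and its trace. Sznitman \cite[Section~2]{Sz} constructed a $\sigma$-finite measure $\nu$ on $W^*$, invariant under isometries of $\R^d$, such that for every compact $K$,
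\begin{equation}\label{e.forward}
\begin{gathered}
\text{under $\nu$ restricted to the paths which hit $K$, the part of the path}\\
\text{from its first entrance into $K$ onwards has distribution }\textstyle\int P_z\,e_K(\id z).
\end{gathered}
\end{equation}
Under $\Pm$, let $\omega$ be a Poisson point process on $W^*$ with intensity measure $\alpha\nu$. The union $\I$ of its paths is almost surely closed, and $\Pm(\I\cap K=\emptyset)=\e^{-\alpha\capac(K)}$. The vacant set is $\V=\R^d\setminus\I^\rho$, and the \emph{visible set} at distance $r$ is
\[
Y=Y(r)=\{x\in\partial B(r):[0,x]\subset\V\}.
\]
Thus
\[
\pvis(r)=\Pm(Y\ne\emptyset),\qquad f(r)=\Pm(re_1\in Y)=\exp\big(-\alpha\,\capac([0,re_1]^\rho)\big).
\]

We need one estimate from earlier work on visibility. It is proved in \cite[Section~3.2]{MS1} that for all $r\ge2$ and $x\in\partial B(r)$,
\begin{equation}\label{e.twopoint}
\capac\big([0,x]^1\cup[0,re_1]^1\big)-\capac\big([0,re_1]^1\big)\ge c\,\varphi(r)\min(|x-re_1|,1)-c'.
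\end{equation}

\subsection{Results for the visibility probability}

The answer is most naturally expressed through
\[
\lambda=\lambda(r)=-\frac{\partial}{\partial\rho}\log f(r)=\alpha\,\frac{\partial}{\partial\rho}\capac([0,re_1]^\rho).
\]
This derivative exists for large $r$ by Lemma~\ref{l.closest}. Define
\[
\chi_d=\kappa_{d-1}\Big(\frac{\kappa_{d-2}}{4(d-1)\kappa_{d-1}}\Big)^{d-1},\qquad
\epsilon_r=\frac{r\log^4r}{\varphi(r)^2}=\begin{cases}r^{-1}\log^4r,&d\ge4,\\ r^{-1}\log^8r,&d=3,\end{cases}
\]
and, for $d\ge4$,
\[
A_d=d\kappa_d\kappa_{d-1}\Big(\frac{(d-3)^2\kappa_{d-2}}{8}\Big)^{d-1},\qquad a_d=\frac{(d-3)(d-1)\kappa_{d-1}}{2}.
\]

\begin{thm}\label{t.main}
Let $d\ge3$ and $\alpha,\rho>0$. As $r\to\infty$,
\begin{equation}\label{e.main}
\pvis(r)=d\kappa_d\,\chi_d\,\big(r\lambda(r)\big)^{d-1}f(r)\,\big(1+O(\epsilon_r)\big).
\end{equation}
Moreover,
\begin{align}
\pvis(r)&=A_d\,(\alpha\rho^{d-4})^{d-1}\,r^{2(d-1)}f(r)\Big(1+O\Big(\frac{\log^4r}{r}\Big)\Big),&&d\ge4,\label{e.main4}\\
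\pvis(r)&=\frac{\pi^2\alpha^2}{4\rho^2}\,\frac{r^4}{\log^4r}\,f(r)\Big(1+O\Big(\frac1{\log r}\Big)\Big),&&d=3.\label{e.main3}
\end{align}
\end{thm}

For $d\ge4$ the function $f$ can be eliminated.

\begin{thm}\label{t.explicit}
For each $d\ge4$ there is a real number $\beta_d$, depending only on $d$, such that for all $\alpha,\rho>0$, as $r\to\infty$,
\begin{align*}
\pvis(r)&\sim A_d\,(\alpha\rho^{d-4})^{d-1}\,\e^{-\alpha\beta_d\rho^{d-2}}\;r^{2(d-1)}\,\e^{-\alpha a_d\rho^{d-3}r},&&d\ge5,\\
\pvis(r)&\sim\frac{\pi^6\alpha^3}{192}\,\e^{-\alpha\beta_4\rho^2}\;r^6\Big(\frac r\rho\Big)^{-4\alpha\rho^2}\e^{-2\pi\alpha\rho r},&&d=4.
\end{align*}
\end{thm}

\remark The number $\beta_d$ is the contribution of the two ends of a long cylinder to its capacity. It is identified in the proof of Proposition~\ref{p.cap}, but not in closed form. For $d=3$ we do not obtain an elementary equivalent of $f(r)$ itself. We also do not claim that the powers of $\log r$ in $\epsilon_r$ are optimal.

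\subsection{Poisson hyperplane tessellations}

Let $\{(\ell_i,\theta_i)\}$ be a Poisson point process on $(0,\infty)\times S^{n-1}$ with intensity measure $\frac12\id\ell\,\id\theta$. The hyperplanes $\{v\in\R^n:\langle v,\theta_i\rangle=\ell_i\}$ form a stationary isotropic Poisson hyperplane process, of intensity $1/4$ in the normalization of \cite{SW}. They cut $\R^n$ into bounded convex polytopes. We write $\cZ_0$ for the cell containing the origin and $\cZ$ for the typical cell. At intensity $\gamma$, the mean number of cells per unit volume is $\kappa_n(\gamma\kappa_{n-1}/(n\kappa_n))^n$, see \cite[Section~10.3]{SW}. For $\gamma=1/4$ this is $\chi_d$. By \cite[Theorem~10.4.1]{SW}, every bounded measurable translation invariant function $F$ satisfies
\begin{equation}\label{e.typical}
E\big[F(\cZ_0)/|\cZ_0|\big]=\chi_d\,E[F(\cZ)].\qquad\text{In particular, }E\big[1/|\cZ_0|\big]=\chi_d.
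\end{equation}

\subsection{Results for the visible set}

Let $\mathcal K$ be the space of non-empty compact subsets of $\R^d$ with the Hausdorff metric.

\begin{thm}\label{t.shape}
Let $d\ge3$ and $\alpha,\rho>0$, and let $r\to\infty$.
\begin{itemize}
\item[(a)] Conditionally on $re_1\in Y$, the pair $\big(\lambda(\overline Y-re_1),\lambda^{d-1}|Y|\big)$ converges in distribution to $(\cZ_0,|\cZ_0|)$ in $\mathcal K\times\R$.
\item[(b)] If $F:\mathcal K\times\R\to\R$ is bounded, continuous and invariant under isometries in its first argument, then
\[
\E\big[F(\lambda\overline Y,\lambda^{d-1}|Y|)\,\big|\,Y\neq\emptyset\big]\longrightarrow E\big[F(\cZ,|\cZ|)\big].
\]
\end{itemize}
\end{thm}

\remark The distance from $0$ to the boundary of $\cZ_0$ in $\R^n$ is exponential with rate $1/2$. This is in line with the exponential limit law of \cite{MS2}.

\section{Preliminary results}\label{s.aux}

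Since $\capac(tK)=t^{d-2}\capac(K)$, dilation by $1/\rho$ turns the parameters $(r,\alpha,\rho)$ into $(r/\rho,\alpha\rho^{d-2},1)$. It leaves $\pvis$, $f$, $r\lambda$ and the law of $\lambda Y$ unchanged. \emph{From now on we therefore take $\rho=1$}, and we assume $r\ge10$.

For $z\in\R^d$ let $p(z)$ be the nearest point of $[0,re_1]$, and put
\[
\Delta(z)=|z-p(z)|,\qquad K_\sigma=[0,re_1]^\sigma=\{\Delta\le\sigma\},\qquad u_\sigma(z)=P_z(H_{K_\sigma}=\infty).
\]
The gradient of $\Delta$ is $N(z)=(z-p(z))/\Delta(z)$, which is $c$-Lipschitz on $\{\Delta\ge1/4\}$. We also write $f_\sigma=\e^{-\alpha\capac(K_\sigma)}$, so that $f_1=f(r)$.

\subsection{The point of closest approach}

\begin{lem}\label{l.reg}
Let $\sigma,\sigma'\in[1/2,2]$.
\begin{itemize}
\item[(a)] The function $u_\sigma$ is $c$-Lipschitz on $\R^d$, and $|u_\sigma-u_{\sigma'}|\le c|\sigma-\sigma'|$.
\item[(b)] At each $z\in\partial K_\sigma$, the function $u_\sigma$ has an outer normal derivative $q(z)\in[0,c]$, and
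\begin{equation}\label{e.taylor}
|u_\sigma(z+tN(z))-tq(z)|\le ct^{3/2},\qquad 0\le t\le1.
\end{equation}
The function $q$ so defined is continuous on $\{1/2\le\Delta\le2\}$, and $e_{K_\sigma}=\frac12q\,\id S$ on $\partial K_\sigma$.
\item[(c)] For $s\in[1,r-1]$ let $q_\sigma(s)=q(s,\sigma\theta)$, which does not depend on $\theta\in S^{n-1}$. Then $|q_\sigma(s)-q_1(s)|\le c|\sigma-1|$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $z\notin K_\sigma$. Since $B(p(z),\sigma)\subset K_\sigma$,
\[
u_\sigma(z)\le1-(\sigma/\Delta(z))^{d-2}\le c(\Delta(z)-\sigma).
\]
The interior gradient estimate for harmonic functions in $B(z,\Delta(z)-\sigma)$ then gives $|\nabla u_\sigma(z)|\le c$. If $\sigma<\sigma'$, then $0\le u_\sigma-u_{\sigma'}\le c(\sigma'-\sigma)$ on $K_{\sigma'}$. The difference is harmonic outside $K_{\sigma'}$ and vanishes at infinity, so the bound holds everywhere.

(b) The boundary of $K_\sigma$ is $C^{1,1}$, with local bounds uniform in $r$ and $\sigma$. By the boundary estimate \cite[Corollary~8.36]{GT}, $\nabla u_\sigma$ is $\frac12$-H\"older outside $K_\sigma$ up to the boundary, with a uniform constant. This gives \eqref{e.taylor}, and Green's formula gives the expression for $e_{K_\sigma}$. By \eqref{e.taylor}, $q$ is the uniform limit as $t\to0$ of the functions $z\mapsto u_{\Delta(z)}(z+tN(z))/t$, which are continuous by (a).

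(c) The function $z\mapsto u_\sigma(se_1+\sigma(z-se_1))-u_1(z)$ is harmonic in the region $\{(s',y):|s'-s|<1/2,\ 1<|y|<2\}$. It vanishes on the part of the boundary where $|y|=1$, and by (a) it is bounded in the region by $c|\sigma-1|$. Its normal derivative at $(s,\theta)$ is $\sigma q_\sigma(s)-q_1(s)$, and this is $O(|\sigma-1|)$ by the same boundary estimate.
\end{proof}

For $w\in W^*$ let $\Delta_w$ be the minimum of $\Delta$ on $w$, and let $z_w$ be the first point along $w$ at which it is attained. The next lemma says that a path which only just enters $K_{\sigma'}$ typically meets it in a small set.

\begin{lem}\label{l.local}
Let $1/2\le\sigma<\sigma'\le2$, and suppose that $\eta:=\sigma'-\sigma\le1/2$. Then
\[
\int_{\{\sigma<\Delta_w\le\sigma'\}}\min\big(\diam(w\cap K_{\sigma'}),1\big)\,\nu(\id w)\le c\,r\eta^2\log(1/\eta).
\]
\end{lem}

\begin{proof}
Let $0<t\le1$ and $z\in\partial K_{\sigma'}$. We claim that Brownian motion from $z$ leaves $B(z,t)$ before hitting $K_\sigma$ with probability at most $c\min(1,\eta/t)$. We may assume $\eta\le t/4$. With $z_0=z-(\eta+t/4)N(z)$ we have $B(z_0,t/4)\subset K_\sigma$ and $z\in B(z_0,t/2)\subset B(z,t)$. The probability is therefore at most
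\[
\frac{(t/4)^{2-d}-(t/4+\eta)^{2-d}}{(t/4)^{2-d}-(t/2)^{2-d}}\le c\eta/t.
\]

Suppose that $w$ first enters $K_{\sigma'}$ at $z$, avoids $K_\sigma$, and has $\diam(w\cap K_{\sigma'})>2t$. Then after the entrance it leaves $B(z,t)$ without hitting $K_\sigma$, subsequently visits $K_{\sigma'}$, and from the first such visit avoids $K_\sigma$ forever. By Lemma~\ref{l.reg}, $u_\sigma\le c\eta$ on $K_{\sigma'}$ and $\capac(K_{\sigma'})\le cr$. So \eqref{e.forward} and the strong Markov property give
\[
\nu\big(\sigma<\Delta_w\le\sigma',\ \diam(w\cap K_{\sigma'})>2t\big)\le c\,r\,\min(1,\eta/t)\,\eta .
\]
It remains to integrate over $t$.
\end{proof}

We can now find the law of $z_w$. Formula \eqref{e.hadamard} below is the classical Hadamard variational formula for the capacity, see for instance \cite{Je}, and the lemma is a version of it for paths.

\begin{lem}\label{l.closest}
For every Borel set $A\subset\{1/2<\Delta\le2\}$,
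\[
\nu(z_w\in A)=\frac12\int_Aq(z)^2\,\id z.
\]
In particular, for $1/2<\sigma<2$,
\begin{equation}\label{e.hadamard}
\frac{\partial}{\partial\sigma}\capac(K_\sigma)=\frac12\int_{\partial K_\sigma}q^2\,\id S.
\end{equation}
\end{lem}

\begin{proof}
Fix $r$ and a bounded Lipschitz function $\phi$. Partition $(1/2,2]$ into intervals $(\sigma,\sigma']$ of equal length $\eta$. By Lemma~\ref{l.local}, replacing $z_w$ in the first integral below by the point where $w$ first enters $K_{\sigma'}$ changes that integral by $o(\eta)$ as $\eta\to0$. Hence \eqref{e.forward} and Lemma~\ref{l.reg}(b) give, uniformly over the intervals,
\[
\int_{\{\sigma<\Delta_w\le\sigma'\}}\phi(z_w)\,\nu(\id w)=\int\phi\,u_\sigma\,\id e_{K_{\sigma'}}+o(\eta)=\frac\eta2\int_{\partial K_{\sigma'}}\phi\,q^2\,\id S+o(\eta).
\]
Sum over the intervals and let $\eta\to0$. Since $|\nabla\Delta|=1$, the coarea formula gives the first claim. The second follows because $\capac(K_\sigma)=\nu(\Delta_w\le\sigma)$.
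\end{proof}

The part of $\partial K_\sigma$ where $s\notin[1,r-1]$ has bounded area. So by \eqref{e.hadamard} and Lemma~\ref{l.reg},
\begin{equation}\label{e.lambda}
\lambda=\frac\alpha2\int_{\partial K_1}q^2\,\id S=\frac\alpha2\,n\kappa_n\int_1^{r-1}q_1(s)^2\,\id s+O(1),
\end{equation}
and $\alpha\,\partial_\sigma\capac(K_\sigma)=\lambda+O(1+r|\sigma-1|)$. Integrating the latter, we get
\begin{equation}\label{e.fratio}
\log(f_{1-t}/f_1)=\lambda t+O(t+rt^2),\qquad0\le t<1/2.
\end{equation}

\subsection{The capacity of a long cylinder}

The leading term of the following expansion is in \cite[Lemma~2.1]{MS2}.

\begin{prop}\label{p.cap}
For $d\ge4$ there is a real number $\beta_d$ such that, as $r\to\infty$,
\[
\capac(K_1)=\begin{cases}a_dr+\beta_d+o(1),&d\ge5,\\ 2\pi r+4\log r+\beta_4+o(1),&d=4.\end{cases}
\]
\end{prop}

\begin{proof}
Let $\cH$ be the completion of $C_c^\infty(\R^d)$ for the inner product $\langle\phi,\psi\rangle_\cH=\frac12\int\nabla\phi\cdot\nabla\psi$. If $\mu$ is a measure with bounded density on a compact piece of a $C^1$ hypersurface, then $G\mu\in\cH$ and $\langle G\mu,\phi\rangle_\cH=\int\phi\,\id\mu$, with $\phi$ understood as a trace.

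For $I\subset\R$ let $\mu_I$ be the measure $a_d\,\id s\,\id\theta$ on $I\times S^{n-1}$, and let $U_I=G\mu_I$. Integrating $G$ over the first coordinate gives the Green function of $\R^n$, and $a_d\,\id\theta$ is the equilibrium measure of the unit ball in $\R^n$. Hence $U_\R=1$ on $\{|y|\le1\}\supset K_1$. Write $h=Ge_{K_1}$ and $U=U_{[0,r]}$. Then
\[
\|h\|_\cH^2=\capac(K_1),\qquad\langle h,U\rangle_\cH=a_dr,\qquad\|U\|_\cH^2=a_dr-J(r),
\]
where $J(r)=\int U_{\R\setminus[0,r]}\,\id\mu_{[0,r]}$. Therefore
\begin{equation}\label{e.capsplit}
\capac(K_1)=a_dr+J(r)+\|h-U\|_\cH^2.
\end{equation}

Let $k(t)=\iint G((t,\theta-\theta'))\,\id\theta\,\id\theta'$. This function is integrable, since $a_d\int_\R k=1$, and $k(t)=G(te_1)(1+O(t^{-2}))$ as $t\to\infty$. By Fubini's theorem,
\[
J(r)=2a_d^2\int_0^\infty\min(t,r)\,k(t)\,\id t.
\]
For $d\ge5$ this has a finite limit. For $d=4$ we have $a_4=2\pi$ and $2a_4^2k(t)=4t^{-2}+O(t^{-4})$, so $J(r)-4\log r$ has a finite limit.

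It remains to show that the last term in \eqref{e.capsplit} converges. Let
\[
\psi=\zeta\,U_{(-\infty,0)},\qquad\text{where }\zeta(z)=\min\big(1,(2-\dist(z,\R_+e_1))_+\big).
\]
This function does not depend on $r$. The potential $U_{(-\infty,0)}$ is bounded and has a locally square integrable gradient. For $s\ge1$, both the potential and its gradient are $O(s^{3-d})$. Since $d\ge4$, it follows that $\psi\in\cH$.

Let $\mathcal N_r\subset\cH$ be the subspace of functions vanishing almost everywhere on $K_1$, and let $\Pi_r$ be the orthogonal projection onto $\mathcal N_r^\perp$. Reflection in the hyperplane $\{s=r/2\}$ induces a unitary operator $S_r$ on $\cH$ which commutes with $\Pi_r$. Both $h$ and $U$ are potentials of measures on $\partial K_1$, so $h-U\in\mathcal N_r^\perp$. On $K_1$ we have $h-U=U_{\R\setminus[0,r]}=\psi+S_r\psi$. Hence
\[
h-U=\Pi_r\psi+S_r\Pi_r\psi.
\]
The spaces $\mathcal N_r^\perp$ increase with $r$, so $\Pi_r\psi$ converges in norm to some $\psi_\infty$. Approximating $\psi_\infty$ by functions of compact support shows that $\langle\psi_\infty,S_r\psi_\infty\rangle_\cH\to0$. Thus $\|h-U\|_\cH^2\to2\|\psi_\infty\|_\cH^2$.
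\end{proof}

\begin{lem}\label{l.lambda}
As $r\to\infty$,
\[
\lambda=\alpha(d-3)a_d\,r+O(\log r)\quad(d\ge4),\qquad
\lambda=\frac{\pi\alpha r}{\log^2r}\Big(1+O\Big(\frac1{\log r}\Big)\Big)\quad(d=3).
\]
In particular, $c\varphi(r)\le\lambda\le c'\varphi(r)$ for large $r$.
\end{lem}

\begin{proof}
Let $d\ge4$ and $\Sigma=[0,r]\times S^{n-1}$, so that $(d-3)|\Sigma|=2a_dr$. Comparison with the infinite cylinder gives $u_1(s,y)\ge1-|y|^{3-d}$, so $d-3\le q\le c$ on $\Sigma$. Hence
\[
0\le\int_\Sigma\big(q^2-(d-3)^2\big)\id S\le c\int_\Sigma\big(q-(d-3)\big)\id S\le2c\big(\capac(K_1)-a_dr\big)=O(\log r)
\]
by Proposition~\ref{p.cap}. The claim now follows from \eqref{e.lambda}.

Let $d=3$. For $\ell\ge2$ consider the spheroid $\mathcal E_\ell=\{s^2/\ell^2+|y|^2\le1\}$, whose foci are $\pm\ell'e_1$ with $\ell'=\sqrt{\ell^2-1}$. The potential of the length measure on the segment between the foci is constant on $\partial\mathcal E_\ell$, and equals $\pi^{-1}\operatorname{arsinh}(\ell'/|y|)$ at $(0,y)$. Since $\operatorname{arsinh}\ell'=\log(\ell+\ell')$, we get $\capac(\mathcal E_\ell)=2\pi\ell'/\log(\ell+\ell')$. We also find that on the equator, the normal derivative of the probability of avoiding $\mathcal E_\ell$ is
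\[
\frac{\ell'}{\ell\log(\ell+\ell')}\le\frac1{\log\ell}.
\]
If $\ell=\min(s,r-s)\ge2$, then $se_1+\mathcal E_\ell$ lies in $K_1$ and touches $\partial K_1$ along its equator. So $q_1(s)\le1/\log\ell$, and \eqref{e.lambda} gives
\[
\lambda\le2\pi\alpha\int_2^{r/2}\frac{\id\ell}{\log^2\ell}+O(1)=\frac{\pi\alpha r}{\log^2r}\Big(1+O\Big(\frac1{\log r}\Big)\Big).
\]
In the other direction, $\capac(K_1)\ge\capac(\mathcal E_{r/2})\ge\pi(r-2)/\log r$. By the Cauchy--Schwarz inequality,
\[
\lambda\ge\frac\alpha2\,\frac{(2\,\capac(K_1))^2}{|\partial K_1|}\ge\frac{\pi\alpha(r-2)^2}{(r+2)\log^2r}.\qedhere
\]
\end{proof}

\subsection{A concave random field}\label{s.field}

Let $T$ be a random variable in $(0,1]$ with mean $1/2$. Let $m$ be the law of $T\theta$, where $\theta$ is uniform on $S^{n-1}$ and independent of $T$. Take a Poisson point process $\{(g_i,b_i)\}$ on $(0,\infty)\times\R^n$ with intensity measure $\id g\otimes m$, and define
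\[
M(v)=\min_i\big(g_i-\langle b_i,v\rangle\big),\qquad Z_t=\{v\in\R^n:M(v)>t\},\qquad M^*=\sup_vM(v).
\]
The function $M$ is concave and $1$-Lipschitz, and $M(0)$ is exponential with mean $1$.

\begin{lem}\label{l.field}
Whatever the law of $T$, the following hold.
\begin{itemize}
\item[(a)] The closure of $Z_0$ has the law of $\cZ_0$, and $E\big[1\{M^*>t\}/|Z_0|\big]=\chi_d\,\e^{-t}$ for $t\ge0$.
\item[(b)] Almost surely $M^*$ is attained at some point $v^*$, and for $t<t'<M^*$,
\[
v^*+\frac{M^*-t'}{M^*-t}\,(Z_t-v^*)\subset Z_{t'},\qquad\text{so that}\qquad|Z_{t'}|\ge\Big(\frac{M^*-t'}{M^*-t}\Big)^n|Z_t|.
\]
\item[(c)] For $R\ge1$ we have $P(Z_{-1}\not\subset B_n(R))\le c'\e^{-cR}$, with constants depending only on $d$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Write $b_i=T_i\theta_i$ and $\ell_i=g_i/T_i$. The triples $(\ell_i,\theta_i,T_i)$ form a Poisson point process with intensity measure $\frac12\id\ell\,\id\theta\otimes2t\,P(T\in\id t)$, and the last factor is a probability measure. So the hyperplanes $\mathsf H_i=\{v:\langle b_i,v\rangle=g_i\}$ form the process of Section~2.3, and the $T_i$ are independent marks. This proves the first claim.

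The field $\widetilde M(v)=\min_iT_i\,\dist(v,\mathsf H_i)$ is stationary, jointly with the tessellation, and agrees with $M$ on $Z_0$. Let $C(v)$ be the open cell containing $v$, and put
\[
\Phi(v,v')=\frac{1\{v'\in C(v),\ \widetilde M(v')>t\}}{|C(v)|\;|C(v)\cap\{\widetilde M>t\}|},
\]
with $0/0=0$. By stationarity, $E\Phi(0,v)=E\Phi(-v,0)$. Integrating over $v$ gives the mass transport identity
\[
E\big[1\{M^*>t\}/|Z_0|\big]=E\big[1\{M(0)>t\}/|Z_t|\big].
\]
The event $\{M(0)>t\}$ has probability $\e^{-t}$, and conditionally on it $M-t$ has the law of $M$. So the right hand side is $\chi_d\e^{-t}$ by \eqref{e.typical}.

(b) The supremum is attained because $Z_0$ is bounded and non-empty. The inclusion follows from concavity.

(c) If $|v|=R$, then $\int\langle b,v\rangle_+\,m(\id b)=cR$ with $c=c(d)$, and hence
\[
P(M(v)>-2)=\exp\Big(-\int(\langle b,v\rangle-2)_+\,m(\id b)\Big)\le\e^{2-cR}.
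\]
The set $Z_{-1}$ is convex and contains $0$. If it is not contained in $B_n(R)$, it meets $\partial B_n(R)$, and then $M>-2$ at some point of a fixed $1$-net of that sphere. There is such a net with at most $c'R^{n-1}$ points, and a union bound finishes the proof.
\end{proof}

\section{Proof of Theorems~\ref{t.main} and~\ref{t.explicit}}\label{s.proof}

For $x\in\partial B(r)$ let $D(x)=\dist([0,x],\I)$. This function is $1$-Lipschitz. Put
\[
Y_\sigma=\{x\in\partial B(r):D(x)>\sigma\},\qquad\Pm^\sigma=\Pm(\,\cdot\mid re_1\in Y_\sigma).
\]
Then $Y=Y_1$ and $\Pm(re_1\in Y_\sigma)=f_\sigma$. Under $\Pm^\sigma$, the process $\omega$ is Poisson with intensity measure $\alpha1\{\Delta_w>\sigma\}\nu(\id w)$. The set $Y_\sigma$ is open in $\partial B(r)$, so it has positive area whenever it is non-empty. Therefore, if $\Psi$ is a bounded function of $\omega$ which is invariant under rotations around the origin, Fubini's theorem gives
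\begin{equation}\label{e.harmonic}
\E\big[\Psi\,1\{Y_\sigma\ne\emptyset\}\big]=\int_{\partial B(r)}\E\Big[\frac{\Psi\,1\{x\in Y_\sigma\}}{|Y_\sigma|}\Big]\id S(x)=d\kappa_d\,r^nf_\sigma\,\E^\sigma\Big[\frac{\Psi}{|Y_\sigma|}\Big].
\end{equation}
We first couple $D$ with the field $M$. We then prove the two halves of \eqref{e.main} as Propositions~\ref{p.lower} and~\ref{p.upper}. Throughout, $r$ is sufficiently large.

\subsection{The coupling}

Let
\[
R=c_0\log r,\qquad\eta=10R/\lambda,
\]
where $c_0\ge d$ is chosen in Step 4 below. By Lemma~\ref{l.reg} there is a constant $c_1$ such that
\begin{equation}\label{e.c1}
|\sigma^{n-1}q_\sigma(s)^2-q_1(s)^2|\le c_1\eta\qquad\text{for }|\sigma-1|\le\eta,\ s\in[1,r-1].
\end{equation}
Define
\[
j(s)=\frac\alpha2\,n\kappa_n\big(q_1(s)^2-c_1\eta\big)_+,\qquad\delta=\Big(\int_1^{r-1}j(s)\,\id s\Big)^{-1}.
\]
By \eqref{e.lambda} we have $\delta^{-1}=\lambda+O(1+r\eta)$, so Lemma~\ref{l.lambda} gives
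\begin{equation}\label{e.delta}
\lambda\delta=1+O(\epsilon_r).
\end{equation}
Let $T=s/r$, where $s$ has density $\delta j(s)$ on $[1,r-1]$. Since $j(s)=j(r-s)$, the mean of $T$ is $1/2$; this symmetry is also exploited in \cite{MS2}. Let $m$, $M$, $Z_t$ and $M^*$ be as in Section~\ref{s.field} for this $T$.

We parametrize a neighbourhood of $re_1$ in $\partial B(r)$ by
\[
x(v)=\big(\sqrt{r^2-\delta^2|v|^2},\ \delta v\big),\qquad v\in B_n(R).
\]
Finally, let $\tau=c_2\delta R^2$, where $c_2\ge1$ is chosen in Step 1 below. By Lemma~\ref{l.lambda} and \eqref{e.delta},
\begin{equation}\label{e.small}
\min(\tau,\eta)\ge c/r,\qquad\tau\log(1/\tau)\le c\,\epsilon_r,\qquad R\,r\eta^2\log r\le c\,\epsilon_r.
\end{equation}
The Jacobian of $x(\cdot)$ is $\delta^n(1-\delta^2|v|^2/r^2)^{-1/2}$, so for Borel sets $A\subset B_n(R)$,
\begin{equation}\label{e.area}
\delta^n|A|\le|x(A)|\le(1+\tau)\delta^n|A|.
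\end{equation}

\begin{prop}\label{p.coupling}
Let $\sigma\in\{1,1-\delta\}$. On a common probability space one can construct $\omega$ with law $\Pm^\sigma$, the field $M$, a random variable $\xi\in[0,\infty]$ and an event $\cG$, such that
\[
P(\cG^c)\le c\,r^{-d},\qquad E[\min(\xi,1)]\le c\,\epsilon_r,
\]
and such that on $\cG$ we have $Y_\sigma\subset x(B_n(R))$, $Z_{-1}\subset B_n(R)$ and
\begin{equation}\label{e.sandwich}
M(v)-\tau-\xi\le\frac{D(x(v))-\sigma}{\delta}\le M(v)+\tau,\qquad v\in B_n(R).
\end{equation}
In particular, with $Z_\infty=\emptyset$,
\begin{equation}\label{e.inclusion}
x(Z_{\tau+\xi})\subset Y_\sigma\subset x(Z_{-\tau})\qquad\text{on }\cG.
\end{equation}
\end{prop}

It will matter that the random error $\xi$ appears on only one side of \eqref{e.sandwich}.

\begin{proof}
\emph{Step 1: linearizing the distance.} For $1/2\le\Delta(z)\le2$ let
\[
b(z)=\frac{|p(z)|}{r}\,N'(z),
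\]
where $N'(z)$ is the $\R^n$-component of $N(z)$. Then $|b|\le1$ and $|b(z)-b(z')|\le c_3\min(|z-z'|,1)$ for some $c_3$. We claim that, if $c_2$ is large enough, then for such $z$ and all $v\in B_n(R)$,
\begin{equation}\label{e.linear}
\big|\dist(z,[0,x(v)])-\Delta(z)+\delta\langle b(z),v\rangle\big|\le c_2\delta^2R^2=\delta\tau.
\end{equation}
Let $Q$ be the rotation in the plane spanned by $e_1$ and $v$ which takes $re_1$ to $x(v)$, and let $L$ be the skew-symmetric map $L(s,y)=\frac\delta r(-\langle y,v\rangle,sv)$. Then $Q^{-1}=\mathrm{Id}-L+O(\delta^2R^2/r^2)$. We have $|z|\le2r$, so $|Lz|\le2\delta R$. Since $\nabla\Delta=N$ is Lipschitz,
\[
\dist(z,[0,x(v)])=\Delta(Q^{-1}z)=\Delta(z)-\langle N(z),Lz\rangle+O(\delta^2R^2).
\]
As $z=p(z)+\Delta(z)N(z)$ and $L$ is skew-symmetric, $\langle N(z),Lz\rangle=\langle N(z),Lp(z)\rangle=\delta\langle b(z),v\rangle$. This proves \eqref{e.linear}.

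\emph{Step 2: constructing $M$ and $\xi$.} Let $\sigma'=\sigma+4R\delta$, and note that $[\sigma,\sigma']\subset[1-\eta,1+\eta]$. Call a path $w$ of $\omega$ \emph{near} if $\Delta_w\le\sigma'$. For such a path put $g_w=(\Delta_w-\sigma)/\delta\in(0,4R]$. By Lemma~\ref{l.closest}, the points $z_w$ of the near paths form a Poisson point process on $K_{\sigma'}\setminus K_\sigma$ with intensity measure $\frac\alpha2q^2\,\id z$. The part where $s\notin[1,r-1]$ has mass at most $c\eta$. On the remaining part we use the coordinates $z=(s,(\sigma+\delta g)\theta)$. In these coordinates $b(z)=(s/r)\theta$, and the intensity measure is
\[
\frac\alpha2\,n\kappa_n\,\delta\,(\sigma+\delta g)^{n-1}q_{\sigma+\delta g}(s)^2\,\id g\,\id s\,\id\theta.
\]
By \eqref{e.c1}, this density lies between $\delta j(s)$ and $\delta(j(s)+c\eta)$. We can therefore keep or discard each near path independently, with a probability depending on $z_w$, so that the points $z_w$ of the kept paths have intensity measure exactly $\delta j(s)\,\id g\,\id s\,\id\theta$ on $(0,4R]\times[1,r-1]\times S^{n-1}$. Discarded paths remain part of $\omega$. Their expected number is at most $c(\eta+R\delta\,r\eta)\le cr\eta^2$.

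The pairs $(g_w,b(z_w))$ of the kept paths form a Poisson point process on $(0,4R]\times\R^n$ with intensity measure $\id g\otimes m$. We add an independent Poisson point process with intensity measure $\id g\otimes m$ on $(4R,\infty)\times\R^n$, and define $M$ from the union. If some near path is discarded, let $\xi=\infty$. Otherwise let
\[
\xi=c_3R\sum_{w\text{ near}}\min\big(\diam(w\cap K_{\sigma'}),1\big).
\]
By Lemma~\ref{l.local} and \eqref{e.small}, $E[\min(\xi,1)]\le cr\eta^2+cR\,r\eta^2\log r\le c'\epsilon_r$.

\emph{Step 3: comparing the fields.} We show that \eqref{e.sandwich} holds if $M(0)\le R$. In that case $M\le2R$ on $B_n(R)$, whereas each added point has $g-\langle b,v\rangle>3R$ there. Hence
\[
M(v)=\min_{w\text{ kept}}\big(g_w-\langle b(z_w),v\rangle\big),\qquad v\in B_n(R).
\]
Applying \eqref{e.linear} to the points $z_w\in\I$ gives the upper bound in \eqref{e.sandwich}. For the lower bound we may assume that no path is discarded. Let $z\in\I$. If $z\in K_{\sigma'}$, then $z$ lies on a kept path $w$, and we have $\Delta(z)\ge\Delta_w$ and $R|b(z)-b(z_w)|\le\xi$. So by \eqref{e.linear},
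\[
\frac{\dist(z,[0,x(v)])-\sigma}\delta\ge g_w-\langle b(z_w),v\rangle-\xi-\tau\ge M(v)-\xi-\tau.
\]
If $z\notin K_{\sigma'}$, the left hand side is at least $4R-|x(v)-re_1|/\delta\ge2R\ge M(v)$.

\emph{Step 4: distant directions.} Let $\sigma''=\sigma-\delta$ and $\Gamma=\partial B(r)\setminus x(B_n(R))$. Every $x\in\Gamma$ satisfies $\min(|x-re_1|,1)\ge R\delta$. Apply \eqref{e.twopoint} with $r/\sigma''$ in place of $r$, and dilate by $\sigma''\in[1/2,1]$. Using Lemma~\ref{l.lambda} and \eqref{e.delta}, we get
\[
\capac\big([0,x]^{\sigma''}\cup K_{\sigma''}\big)-\capac(K_{\sigma''})\ge cR-c',\qquad x\in\Gamma.
\]
By \eqref{e.fratio}, the ratio $f_{\sigma''}/f_\sigma\le f_{1-2\delta}/f_1$ is bounded. So for $x\in\Gamma$,
\[
\Pm^\sigma(D(x)>\sigma'')\le f_\sigma^{-1}\,\Pm\big(D(x)>\sigma'',\,D(re_1)>\sigma''\big)\le c'\e^{-cR}.
\]
The set $\Gamma$ contains a $\delta$-net of itself with at most $c(r/\delta)^n\le c'r^{2n}$ points. If $Y_\sigma$ meets $\Gamma$, then $D>\sigma''$ at a point of the net. Hence
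\[
\Pm^\sigma(Y_\sigma\cap\Gamma\ne\emptyset)\le c'r^{2n}\e^{-cR},
\]
where, for large $r$, the constants do not depend on $c_0$. Now let
\[
\cG=\{M(0)\le R\}\cap\{Z_{-1}\subset B_n(R)\}\cap\{Y_\sigma\cap\Gamma=\emptyset\}.
\]
By the last estimate and Lemma~\ref{l.field}(c), we can fix $c_0$ so large that $P(\cG^c)\le cr^{-d}$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{p.lower}
For large $r$ we have $\pvis(r)\ge d\kappa_d\chi_d\,(r/\delta)^nf(r)\,(1-c\epsilon_r)$.
\end{prop}

\begin{proof}
We use \eqref{e.harmonic} with $\Psi=1$ and $\sigma=1$, and the coupling with $\sigma=1$. By \eqref{e.inclusion} and \eqref{e.area},
\[
\frac{\pvis(r)}{d\kappa_d(r/\delta)^nf(r)}=\E^1\Big[\frac{\delta^n}{|Y_1|}\Big]\ge\frac1{1+\tau}\,E\Big[\frac{1\{\cG\}}{|Z_{-\tau}|}\Big].
\]
Since $M(0)>0$ and $M$ is $1$-Lipschitz, $Z_{-\tau}\supset B_n(\tau)$. So by \eqref{e.small},
\[
E\big[1\{\cG^c\}/|Z_{-\tau}|\big]\le c\,\tau^{-n}r^{-d}\le c'/r.
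\]
By parts (b) and (a) of Lemma~\ref{l.field},
\[
E\Big[\frac1{|Z_{-\tau}|}\Big]\ge E\Big[\Big(\frac{M^*}{M^*+\tau}\Big)^n\frac1{|Z_0|}\Big]=\chi_d\int_0^\infty\Big(1-\frac\tau{t+\tau}\Big)^n\e^{-t}\,\id t\ge\chi_d\big(1-c\tau\log(1/\tau)\big).
\]
These three displays and \eqref{e.small} give the result.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{p.upper}
For large $r$ we have $\pvis(r)\le d\kappa_d\chi_d\,(r/\delta)^nf(r)\,(1+c\epsilon_r)$.
\end{prop}

\begin{proof}
This time we take $\sigma=1-\delta$ and $\Psi=1\{Y_1\ne\emptyset\}$. Since $Y_1\subset Y_\sigma$, \eqref{e.harmonic} reads
\begin{equation}\label{e.upper}
\pvis(r)=d\kappa_d\,(r/\delta)^nf_\sigma\,\E^\sigma[X],\qquad\text{where }X=\frac{\delta^n1\{Y_1\ne\emptyset\}}{|Y_\sigma|}.
\end{equation}
If $x\in Y_1$, then $B(x,\delta)\cap\partial B(r)\subset Y_\sigma$. Hence $X\le c$.

Consider the coupling, and suppose that $\cG$ occurs, $\xi\le1/8$ and $Y_1\ne\emptyset$. We may assume $\tau\le1/8$. There is a $v\in B_n(R)$ with $D(x(v))>1$, so the upper bound in \eqref{e.sandwich} gives $M^*>1-\tau>1/2$. In particular $Z_0$ contains a ball of radius $1/2$. By \eqref{e.inclusion}, \eqref{e.area} and Lemma~\ref{l.field}(b),
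\[
\delta^{-n}|Y_\sigma|\ge|Z_{\tau+\xi}|\ge\big(1-2(\tau+\xi)\big)^n|Z_0|,
\]
and so $X\le1/|Z_0|+c(\tau+\xi)$. Since $X$ is bounded, and vanishes when $Y_1=\emptyset$, we have in all cases
\[
X\le\frac{1\{M^*>1-\tau\}}{|Z_0|}+c\big(\tau+\min(\xi,1)+1\{\cG^c\}\big).
\]
Lemma~\ref{l.field}(a) and Proposition~\ref{p.coupling} now give $\E^\sigma[X]\le\chi_d\,\e^{-1}+c\epsilon_r$. By \eqref{e.fratio} and \eqref{e.delta},
\[
f_\sigma=f(r)\exp\big(\lambda\delta+O(\delta+r\delta^2)\big)=\e\,f(r)\big(1+O(\epsilon_r)\big).
\]
The factors $\e^{-1}$ and $\e$ cancel in \eqref{e.upper}, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.main} and~\ref{t.explicit}]
For $\rho=1$, Propositions~\ref{p.lower} and~\ref{p.upper} and \eqref{e.delta} give \eqref{e.main}. We have $d\kappa_d\chi_d((d-3)a_d)^{d-1}=A_d$ for $d\ge4$, and $3\kappa_3\chi_3=1/4$. So Lemma~\ref{l.lambda} turns \eqref{e.main} into \eqref{e.main4} and \eqref{e.main3}. Theorem~\ref{t.explicit} follows from \eqref{e.main4}, Proposition~\ref{p.cap} and the value $A_4=\pi^6/192$. For general $\rho$, replace $(r,\alpha)$ by $(r/\rho,\alpha\rho^{d-2})$.
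\end{proof}

\section{The shape of the visible set}\label{s.shape}

\begin{proof}[Proof of Theorem~\ref{t.shape}]
(a) We use the coupling with $\sigma=1$. The law of $M$ depends on $r$, but the laws of $Z_0$ and of $M(0)$ do not. Since $M^*\ge M(0)>0$, the ratio $\gamma_r=(\tau+\xi)/M^*$ tends to $0$ in probability. On $\cG\cap\{\gamma_r<1\}$, \eqref{e.inclusion} and Lemma~\ref{l.field}(b) give
\[
v^*+(1-\gamma_r)(Z_0-v^*)\subset x^{-1}(Y)\subset v^*+(1+\gamma_r)(Z_0-v^*),
\]
and $Y=x(x^{-1}(Y))$. By \eqref{e.delta},
\[
\sup_{v\in B_n(R)}\big|\lambda(x(v)-re_1)-v\big|\le c\big(R\epsilon_r+\delta R^2/r\big)\longrightarrow0.
\]
The diameter of $Z_0$ is finite and its law does not depend on $r$. It follows that the Hausdorff distance between $\lambda(\overline Y-re_1)$ and $\overline{Z_0}$ tends to $0$ in probability. By \eqref{e.area}, also $\lambda^n|Y|/|Z_0|\to1$ in probability. Together with Lemma~\ref{l.field}(a), this proves (a).

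(b) Let $V_r=1/(\lambda^n|Y|)$. By (a), under $\Pm^1$ these positive variables converge in distribution to $1/|\cZ_0|$. By \eqref{e.harmonic} and Theorem~\ref{t.main}, their means converge to $\chi_d=E[1/|\cZ_0|]$. They are therefore uniformly integrable along any sequence $r\to\infty$. Apply \eqref{e.harmonic} to the rotation invariant function $\Psi=F(\lambda\overline Y,\lambda^n|Y|)$, and then use (a), the translation invariance of $F$ and \eqref{e.typical}. We obtain
\[
\E[\Psi\mid Y\ne\emptyset]=\frac{\E^1[\Psi V_r]}{\E^1[V_r]}\longrightarrow\frac1{\chi_d}\,E\Big[\frac{F(\cZ_0,|\cZ_0|)}{|\cZ_0|}\Big]=E\big[F(\cZ,|\cZ|)\big].\qedhere
\]
\end{proof}

\end{document}
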